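\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newtheorem{example}{Example}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbf{CP}(2)}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[The optimal bound for weakly isolated curves]{The optimal bound in the Poincar\'e problem for weakly isolated curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 32S65; Secondary 32S05, 14H20}

\begin{abstract}
Fortuny Ayuso and Rib\'on proved that a weakly isolated invariant curve of a foliation of degree $d$ of the complex projective plane has degree at most $2d+2$. We show that the largest possible degree is exactly $\max(2d,d+2)$, for every $d$. For irreducible curves and $d\geq 1$ it is $2d-1$ or $2d$, and both cases occur. The upper bounds come from a sharp local inequality for the vanishing order of the foliation along a branch, together with a description of the germs that are nearly extremal for it.
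\end{abstract}

\maketitle
\noindent{\it Keywords}: Poincar\'e Problem, Isolated Invariant Curve, Dicritical Singularity, Newton Polygon.

\section{Introduction}

The Poincar\'e problem asks for a bound on the degree of an algebraic curve $\Gamma$, invariant by a foliation $\F$ of $\CP$, in terms of $d=\deg(\F)$. The curves $y^q=x^p$ show that some hypothesis on the singularities is needed. One has $\deg(\Gamma)\leq d+2$ if $\Gamma$ is nodal, by Cerveau and Lins Neto \cite{CL}, or if $\Gamma$ avoids the dicritical singularities of $\F$, by Carnicer \cite{Car}. In the dicritical case, Genzmer and Mol \cite{GM} gave bounds involving local polar invariants. Corral and Fern\'andez-S\'anchez \cite{CF} showed that a bound depending only on $d$ exists if the branches of $\Gamma$ are isolated separatrices.

The closest work to ours is that of Fortuny Ayuso and Rib\'on \cite{FR}. They introduced \emph{weakly isolated} curves (Definition \ref{def:weak}), a class containing the curves of \cite{CL,Car,CF}, and proved in \cite[Theorem 1.4]{FR} that such curves satisfy
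\[
\deg(\Gamma)\leq 2d+2, \qquad\text{and}\qquad \deg(\Gamma)\leq 2d+1 \ \text{ if $\Gamma$ is irreducible.}
\]
As far as we know, these bounds have not been improved. Their authors expected the slope $2$ to be optimal, and left open both this point and the value of the constant term. We settle both questions.

The local input of \cite{FR} is the inequality $2Z_P(\F,\gamma)\geq Z_P(\HH,\gamma)$ of \cite[Theorem 1.3]{FR}. Here $Z_P$ is the vanishing order along a branch $\gamma$ of $\Gamma$, and $\HH$ is the foliation $df=0$, for a reduced local equation $f$ of $\Gamma$. We begin by showing that this inequality is always strict.

\begin{teo}\label{teo:local}
Let $\Gamma$ be a singular germ of curve at $P$ that is weakly isolated for a germ of foliation $\F$. Then every branch $\gamma$ of $\Gamma$ satisfies
\[ 2Z_P(\F,\gamma)\geq Z_P(\HH,\gamma)+1 . \]
\end{teo}

Equality occurs with $Z_P(\HH,\gamma)$ arbitrarily large (Remark \ref{rem:isolated}). We also describe the germs for which the two sides differ by at most $1$ on every branch (Proposition \ref{pro:extremal}). A curve of degree greater than $2d$ can only have singularities of this kind, and B\'ezout's theorem then leads to our main result.

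\begin{teo}\label{teo:main}
Let $\Gamma$ be a weakly isolated invariant algebraic curve of a foliation $\F$ of $\CP$ of degree $d$. Then
\[ \deg(\Gamma)\leq \max(2d,\,d+2). \]
In particular $\deg(\Gamma)\leq 2d$ if $d\geq 2$. The bound is attained for every $d\geq 0$. For every $d\geq 4$ it is attained by a curve all of whose branches at singular points of $\F$ are isolated.
\end{teo}

So, for $d\geq 4$, the bound $2d$ is also the optimal one in the setting of \cite{CF}. The extremal curves that we construct for Theorem \ref{teo:main} are reducible, but irreducibility gains very little.

\begin{teo}\label{teo:irr}
For $d\geq 1$, let $m_{\rm irr}(d)$ be the largest degree of an irreducible weakly isolated invariant curve of a foliation of $\CP$ of degree $d$. Then
\[ 2d-1\leq m_{\rm irr}(d)\leq 2d . \]
Both values occur: $m_{\rm irr}(1)=2$, $m_{\rm irr}(2)=3$ and $m_{\rm irr}(4)=8$.
\end{teo}

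We do not determine which of the two values is taken when $d=3$ or $d\geq 5$.

The passage from local to global estimates, by comparing $\F$ with a hamiltonian foliation through the Poincar\'e--Hopf theorem, is taken from \cite{CL,Car,FR}. Our local method differs from that of \cite{FR}, which rests on Hertling's formula. We follow the Newton polygon of a $1$-form \cite{Cano} along the tree of Puiseux roots of $\Gamma$, in the sense of Kuo and Lu \cite{KL}. For a single branch, the heights of this polygon and its dicritical exponents were used by Cano, Fortuny Ayuso and Rib\'on \cite{CFR} to bound the multiplicity of a foliation from below.

\section{Setting}\label{sec:setting}

Curves are always reduced. In this section and the next, $\F$ is a germ of foliation at $0\in\C^2$, given by $\omega=a\,dx+b\,dy$ with $a,b$ coprime, and $\Gamma=\{f=0\}$ is a singular germ of invariant curve. Their multiplicities are denoted by
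\[ \nu=\min(\nu_0(a),\nu_0(b)), \qquad n=\nu_0(f)\geq 2 . \]

\begin{defi}
Let $\gamma$ be an invariant branch. The \emph{vanishing order} $Z_0(\F,\gamma)$ is the order at the origin of the lift of $b\,\partial_x-a\,\partial_y$ to the normalization of $\gamma$.
\end{defi}

Let $\pi$ be the minimal desingularization of $\Gamma$. It is the shortest sequence of blow-ups after which the branches of $\Gamma$ are smooth, pairwise disjoint, and transverse to the exceptional divisor at non-corner points. The strict transform of a branch $\gamma$ meets a component $D_\gamma$ of the divisor at a point $P_\gamma$.

\begin{defi}[\cite{FR}]\label{def:weak}
A branch $\gamma$ of $\Gamma$ is \emph{null} if $P_\gamma$ is a regular point of $\pi^*\F$. The germ $\Gamma$ is \emph{weakly isolated} if its null branches are smooth, pairwise transverse and at most two in number. An invariant algebraic curve is weakly isolated if its germ at each of its singular points is.
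\end{defi}

In \cite{FR} null branches are defined by the vanishing of an index $\kappa_{P_\gamma}(\pi^*\F,D_\gamma)$. This is the same condition, since the strict transform of $\gamma$ is invariant and transverse to $D_\gamma$. A branch is \emph{isolated} if no sequence of blow-ups makes it transverse to the divisor at a non-corner regular point of the foliation. Isolated branches are not null.

\begin{rem}\label{rem:nonnull}
Suppose that $\gamma$ passes through a center $Q$ of $\pi$ at which the foliation is non-dicritical, meaning that all exceptional components over $Q$ are invariant. Then $D_\gamma$ is invariant, so $\gamma$ is not null. This applies in particular when the foliation is regular at $Q$.
\end{rem}

\subsection{Roots and discs}
We choose coordinates such that $x=0$ is not tangent to $\Gamma$. Up to a unit, $f=\prod(y-\phi)$, where $\phi$ runs over $n$ distinct Puiseux series in $x$ of order at least $1$. We call them the \emph{roots}. A branch $\gamma$ of multiplicity $e$ contributes $e$ conjugate roots, and $e$ is the least common denominator of their exponents. If $\phi$ is one of them, the parametrization $x=t^e$, $y=\phi(t^e)$ gives
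\begin{equation}\label{equ:Z}
\begin{aligned}
Z_0(\F,\gamma)&=e\ord b(x,\phi)-e+1,\\
Z_0(\HH,\gamma)&=e\sum_{\psi\neq\phi}\ord(\phi-\psi)-e+1,
\end{aligned}
\end{equation}
where $\psi$ runs over the other roots of $\Gamma$. We also recall the classical formulas for the delta invariant and for the intersection number with another branch $\gamma'$:
\begin{equation}\label{equ:delta}
2\delta(\gamma)=e\!\!\sum_{\substack{\psi \text{ root of }\gamma\\ \psi\neq\phi}}\!\!\ord(\phi-\psi)-e+1,\qquad
(\gamma\cdot\gamma')=e\!\!\sum_{\psi\text{ root of }\gamma'}\!\!\ord(\phi-\psi).
\end{equation}

Let $\phi$ be any Puiseux series of order at least $1$, and let $r\geq 1$ be rational. The \emph{closed} and \emph{open discs} of center $\phi$ and radius $r$ are the sets of Puiseux series
\[ B(\phi,r)=\{\psi:\ord(\psi-\phi)\geq r\},\qquad U(\phi,r)=\{\psi:\ord(\psi-\phi)>r\}. \]
Every element of a disc is a center of it. The disc $B(\phi,r)$ is the disjoint union of the open discs $U_c=U(\phi+cx^r,r)$, $c\in\C$, which we call its \emph{directions}. We write $n(W)$ for the number of roots in a disc $W$. All the roots lie in $B_1=B(0,1)$.

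\subsection{Heights}
Put $z=y-\phi$ and expand
\[ \omega=\sum_{i,j}x^iz^j\Big(\alpha_{ij}\frac{dx}{x}+\beta_{ij}\frac{dz}{z}\Big). \]
The \emph{support} is the set of pairs $(i,j)$ with $(\alpha_{ij},\beta_{ij})\neq(0,0)$. Let $w_\phi(r)$ be the minimum of $i+rj$ on the support.

\begin{defi}
Among the points of the support where this minimum is reached, attach to $B(\phi,r)$ the one with largest $j$, and to $U(\phi,r)$ the one with smallest $j$. If $(i,j)$ is attached to the disc $W$, the \emph{height} of $W$ is $h(W)=j$ and its \emph{exponent} is $\lambda(W)=-\alpha_{ij}/\beta_{ij}\in\C\cup\{\infty\}$.
\end{defi}

Let us check that these numbers do not depend on the center. The substitution $z=cx^r$ gives
\begin{equation}\label{equ:initial}
\omega=x^{w_\phi(r)}\Big(\Phi(c)\frac{dx}{x}+\Psi(c)\,dc+\cdots\Big).
\end{equation}
Here $\Phi=\sum(\alpha_{ij}+r\beta_{ij})c^j$ and $\Psi=\sum\beta_{ij}c^{j-1}$, the sums being over $i+rj=w_\phi(r)$, and the omitted terms carry positive powers of $x$. Replacing $\phi$ by another center $\phi+c_0x^r+\cdots$ of $B=B(\phi,r)$ leaves $w_\phi(r)$ unchanged and translates the variable of $\Phi$ and $\Psi$ by $c_0$. Hence
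\begin{equation}\label{equ:heights}
\begin{aligned}
h(B)&=\max(\deg\Phi,\,1+\deg\Psi), & \lambda(B)&=r-\lim_{c\to\infty}\frac{\Phi(c)}{c\Psi(c)},\\
h(U_{c_0})&=\min(\ord_{c_0}\Phi,\,1+\ord_{c_0}\Psi), & \lambda(U_{c_0})&=r-\lim_{c\to c_0}\frac{\Phi(c)}{(c-c_0)\Psi(c)},
\end{aligned}
\end{equation}
whichever centers are used. We say that $B$ is \emph{dicritical} if $\Phi\equiv 0$.

\begin{lem}\label{lem:heights}
Let $B$ be a closed disc of radius $r$, with directions $U_c$.
\begin{enumerate}
\item[(i)] If $B$ is not dicritical, then $h(B)\geq\sum_c h(U_c)$.
\item[(ii)] If $B$ is dicritical, then $h(U_c)\geq 1$ and $\lambda(U_c)=\lambda(B)=r$ for all $c$. Moreover $h(B)-1=\sum_c(h(U_c)-1)$.
\item[(iii)] If $U\supset B$ is an open disc, then $h(U)\geq h(B)$. If equality holds, then $\lambda(U)=\lambda(B)$.
\item[(iv)] A disc that contains a root has height at least $1$.
\item[(v)] We have $w_\phi(1)=\nu+1$. If $B_1$ is dicritical, then $h(B_1)\leq\nu$. Otherwise its directions satisfy $\sum_c h(U_c)\leq\nu+1$, and in case of equality
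\begin{equation}\label{equ:residues}
\sum_{h(U_c)>0}\frac{1}{1-\lambda(U_c)}=1 .
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
Items (i) and (ii) follow from \eqref{equ:heights} by counting the zeros of $\Phi$ and of $\Psi$, respectively.

For (iii), use a common center. Let $r'<r$ be the radius of $U$, and let $(i',j')$ and $(i,j)$ be the points attached to $U$ and $B$. Then $i'+r'j'\leq i+r'j$ and $i+rj\leq i'+rj'$. So $j\leq j'$, and $j=j'$ forces $i=i'$.

For (iv), take the root as center. Since $z=0$ is invariant, the support has no point with $j=0$.

For (v), let $a_\nu,b_\nu$ be the homogeneous parts of degree $\nu$ of $a,b$. With center $0$ and $r=1$ we find $w_0(1)=\nu+1$, $\Phi=a_\nu(1,c)+c\,b_\nu(1,c)$ and $\Psi=b_\nu(1,c)$. If $\Phi\equiv0$, then $\deg\Psi\leq\nu-1$. Otherwise $\sum h(U_c)\leq\deg\Phi\leq\nu+1$. Suppose that $\sum h(U_c)=\nu+1$. Then $\deg\Phi=\nu+1$, so $c\Psi/\Phi$ tends to $1$ at infinity. Also $\ord_c\Phi\leq1+\ord_c\Psi$ for all $c$, so $\Psi/\Phi$ has at most simple poles. Its residue at a zero $c$ of $\Phi$ is $1/(1-\lambda(U_c))$, and \eqref{equ:residues} is the residue theorem.
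\end{proof}

An open disc $U$ will be called \emph{simple} if $n(U)=h(U)=1$. Weak isolation enters our upper bounds only through the next lemma.

\begin{lem}\label{lem:simple}
Assume that $\Gamma$ is weakly isolated. Let $B$ be a dicritical closed disc of radius $r$ with $n(B)\geq2$. Then $B$ has at most two simple directions, and at most one if $r>1$.
\end{lem}

\begin{proof}
Let $\phi$ be the root in a simple direction, $\gamma$ its branch and $e$ the multiplicity of $\gamma$. Then $r$ is the maximum of $\ord(\phi-\psi)$ over the roots $\psi\neq\phi$. We claim that $\gamma$ is null if $er\in\mathbb{Z}$.

Let $r_0\leq r$ be the last characteristic exponent of $\phi$, with $r_0=1$ if $e=1$. For $\rho\in\frac1e\mathbb{Z}$, $\rho\geq r_0$, put
\[ \Theta_\rho(t,c)=(t^e,\ \phi(t^e)+c\,t^{e\rho}). \]
We use the classical description of the resolution of a branch by its Puiseux expansion (cf. \cite[Chapter 5]{Casas}). The map $\Theta_{r_0}$ is the expression of the minimal desingularization of $\gamma$ (of the first blow-up, if $e=1$) in a local chart centered on the strict transform of $\gamma$, in which the divisor is $t=0$. Blowing up the origin of the chart $\Theta_\rho$ yields the chart $\Theta_{\rho+1/e}$. Another branch of $\Gamma$ passes through the origin of the chart $\Theta_\rho$ exactly when it has a root $\psi$ with $\ord(\phi-\psi)>\rho$. So, if $er\in\mathbb{Z}$, then $\Theta_r$ is the expression of $\pi$ in a chart centered at $P_\gamma$.

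Since $\Phi\equiv0$, Equation \eqref{equ:initial} shows that $\pi^*\F$ is given in this chart by a holomorphic form whose coefficient of $dc$ is $\Psi(c)+O(t)$. Since $h(U(\phi,r))=1$, we have $\Psi(0)\neq0$. This proves the claim.

Suppose now that $B$ has at least two simple directions. Their roots have distinct coefficients of $x^r$, so one of these coefficients is non-zero. The corresponding branch satisfies $er\in\mathbb{Z}$. It is therefore null, hence smooth, and so $r\in\mathbb{Z}$. By the claim, every simple direction now gives a null branch. These branches are smooth, hence distinct, and any two have intersection number $r$. By weak isolation there are just two of them, and $r=1$.
\end{proof}

\section{Weakly isolated invariant curves}\label{sec:local}

Throughout this section $\Gamma$ is weakly isolated.

\subsection{Comparison of vanishing orders}
For a disc $W$ we put
\[ s(W)=2h(W)-n(W), \]
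an integer with the parity of $n(W)$. By Lemma \ref{lem:heights}, a closed disc $B$ with directions $U_c$ satisfies
\begin{align}
s(B)&\geq\textstyle\sum_c s(U_c) &&\text{if $B$ is not dicritical,}\label{equ:snd}\\
s(B)-2&=\textstyle\sum_c (s(U_c)-2) &&\text{if $B$ is dicritical.}\label{equ:sd}
\end{align}
In both sums, the directions without roots contribute non-negative terms.

If $U$ is an open disc with $n(U)\geq2$, its \emph{hull} is the smallest closed disc containing all the roots in $U$. The hull has larger radius than $U$, and at least two of its directions contain roots.

\begin{lem}\label{lem:s}
Let $U$ be an open disc of radius $r$ containing a root. Then $s(U)\geq1$. If $n(U)\geq2$, the hull $B$ of $U$ satisfies $s(U)\geq s(B)\geq1$. If moreover $s(U)=1$, then:
\begin{itemize}
\item $B$ is dicritical, one of its directions is simple, and all the others have $s=2$;
\item $\lambda(U)$ is the radius of $B$, so it is a rational number greater than $r$.
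\end{itemize}
In particular, a non-simple direction of a dicritical disc has $s\geq2$.
\end{lem}

\begin{proof}
We first explain why the last assertion, for a direction $V$, follows from the previous ones applied to $V$. If $n(V)=0$, then $s(V)\geq 2$ by Lemma \ref{lem:heights}(ii). If $n(V)=1$, then $h(V)\geq2$, so $s(V)\geq3$. If $n(V)\geq2$, then $s(V)\geq 1$, and $s(V)=1$ is impossible because $\lambda(V)$ equals the radius of $V$.

We now argue by induction on $n(U)$. The case $n(U)=1$ is Lemma \ref{lem:heights}(iv). Let $n(U)\geq2$. Lemma \ref{lem:heights}(iii) gives $s(U)\geq s(B)$, and the induction hypothesis applies to the directions of $B$.

If $B$ is not dicritical, then $s(B)\geq2$ by \eqref{equ:snd}. If $B$ is dicritical, it has at most one simple direction by Lemma \ref{lem:simple}, because its radius exceeds $1$. The other directions have $s\geq2$. By \eqref{equ:sd} we get $s(B)\geq1$, with equality only if one direction is simple and all the others have $s=2$.

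Finally, $s(U)=1$ forces $s(B)=1$ and $h(U)=h(B)$. Then $\lambda(U)=\lambda(B)$, which is the radius of $B$.
\end{proof}

The inequality in the next lemma is \cite[Theorem 1.2]{FR}. We need to know when it is an equality.

\begin{lem}\label{lem:root}
We have $2\nu\geq n$. If $2\nu=n$, one of the following holds.
\begin{enumerate}
\item[(a)] $B_1$ is dicritical, two of its directions are simple, and all the others have $s=2$.
\item[(b)] The roots lie in exactly two directions of $B_1$. Both have $s=1$, and at least one is simple.
\item[(c)] The roots lie in a single direction $U$ of $B_1$, with $s(U)=2$ and $\lambda(U)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
If $B_1$ is dicritical, then $2\nu-n\geq s(B_1)$ by Lemma \ref{lem:heights}(v). By \eqref{equ:sd} and Lemmas \ref{lem:simple} and \ref{lem:s}, we have $s(B_1)\geq0$, with equality only in case (a).

Suppose that $B_1$ is not dicritical and that $2\nu\leq n$. Let $V_1,\dots,V_k$ be its directions that contain roots. Then
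\[ 2\geq 2\nu-n+2=2\Big(\nu+1-\sum_i h(V_i)\Big)+\sum_i s(V_i). \]
The term in parentheses is non-negative and each $s(V_i)$ is positive. So $\sum h(V_i)=\nu+1$ and $\sum s(V_i)=2\nu-n+2\leq2$. By \eqref{equ:residues}, $\sum 1/(1-\lambda(V_i))=1$, so the $\lambda(V_i)$ cannot all be real numbers greater than $1$. By Lemma \ref{lem:s}, some $V_i$ is simple or has $s(V_i)=2$. If $k=2$ we are in case (b). If $k=1$ we are in case (c), since $n\geq2$. In both cases $2\nu=n$.
\end{proof}

For a root $\phi$, let $h_\phi(r)$, $n_\phi(r)$ and $s_\phi(r)$ be the values of $h$, $n$ and $s$ on $U(\phi,r)$. They extend to step functions on $[1,\infty)$. We define the \emph{excess} of a branch $\gamma$ of $\Gamma$ as the integer
\[ \varepsilon(\gamma)=2Z_0(\F,\gamma)-Z_0(\HH,\gamma)-1 . \]

\begin{pro}\label{pro:excess}
Let $\gamma$ be a branch of $\Gamma$ of multiplicity $e$, and let $\phi$ be one of its roots. Then
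\begin{align}
\varepsilon(\gamma)&\geq e\Big(2\nu-n+\int_1^\infty(s_\phi(r)-1)\,dr\Big),\label{equ:excess}\\
Z_0(\F,\gamma)-Z_0(\HH,\gamma)&\geq e\Big(\nu+1-n+\int_1^\infty(h_\phi(r)-n_\phi(r))\,dr\Big).\label{equ:diff}
\end{align}
\end{pro}

\begin{proof}
The function $w_\phi$ is piecewise linear with right derivative $h_\phi$, and $w_\phi(1)=\nu+1$. The point $(\ord b(x,\phi),1)$ belongs to the support. Hence, for every $R\geq1$,
\[ \ord b(x,\phi)\geq w_\phi(R)-R=\nu+\int_1^R(h_\phi-1)\,dr . \]
On the other hand, $\sum_{\psi\neq\phi}\ord(\phi-\psi)=n-1+\int_1^\infty(n_\phi-1)\,dr$. Let $R\to\infty$ and substitute in \eqref{equ:Z}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:local}]
We have $s_\phi\geq1$ by Lemma \ref{lem:s} and $2\nu\geq n$ by Lemma \ref{lem:root}. So \eqref{equ:excess} gives $\varepsilon(\gamma)\geq0$.
\end{proof}

For the simplest singularities the factor $2$ is not needed. We call $\Gamma$ \emph{ordinary} if its branches are smooth and pairwise transverse. The ordinary case of the next lemma is \cite[Lemma 5.2]{FR}.

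\begin{lem}\label{lem:small}
We have $Z_0(\F,\gamma)\geq Z_0(\HH,\gamma)$ for every branch $\gamma$ in each of the following cases:
\begin{itemize}
\item $\Gamma$ is ordinary;
\item $n=2$;
\item $n=3$, and $\Gamma$ is irreducible or has more than one tangent line.
\end{itemize}
\end{lem}

\begin{proof}
By \eqref{equ:diff}, it suffices to prove that $\nu\geq n-1$ and that $h(U)\geq n(U)$ for every open disc $U$.

If $n\leq3$, then $\nu\geq n-1$ follows from $2\nu\geq n$. If $\Gamma$ is ordinary, then $n$ directions of $B_1$ contain one root each. Lemma \ref{lem:heights} gives $\nu+1\geq n$ when $B_1$ is not dicritical. When it is dicritical, at most two of these directions are simple, so $\nu\geq h(B_1)\geq 1+(n-2)$.

If $1\leq n(U)\leq2$, then $h(U)\geq n(U)$ follows from $s(U)\geq1$. Under our hypotheses, $n(U)\geq3$ occurs only when $\Gamma$ is a branch of multiplicity $3$. Its three roots then lie in three different directions of the hull of $U$, each with odd $s$. By Lemma \ref{lem:s} we get $s(U)>1$, that is, $h(U)\geq3$.
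\end{proof}

\subsection{Germs of small excess}

\begin{pro}\label{pro:extremal}
Suppose that $\varepsilon(\gamma)\leq1$ for every branch $\gamma$ of $\Gamma$, that $\Gamma$ is not ordinary, and that $n\geq3$. Then there are coprime integers $p\geq q\geq1$ and a decomposition
\[ \Gamma=\eta\cup\eta'\cup\Gamma_1\cup\dots\cup\Gamma_l,\qquad l\geq1, \]
with the following properties. The branches $\eta$ and $\eta'$ are smooth and transverse. All the other branches have excess $1$. Each $\Gamma_i$ is of one of two types:
\begin{enumerate}
\item[(I)] a single branch $\gamma$, with
\[ 2\delta(\gamma)=4pq-2p-2q+2,\qquad(\gamma\cdot\eta)=2p,\qquad(\gamma\cdot\eta')=2q; \]
\item[(II)] two branches $\gamma_1,\gamma_2$, with $(\gamma_1\cdot\gamma_2)=pq+1$ and
\[ 2\delta(\gamma_j)=(p-1)(q-1),\qquad(\gamma_j\cdot\eta)=p,\qquad(\gamma_j\cdot\eta')=q. \]
\end{enumerate}
\end{pro}

\begin{proof}
\emph{Step 1. An open disc $U$ of radius $r$ with $n(U)\geq2$ contains a root $\phi$ such that $\int_r^\infty(s_\phi-1)>0$.}

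Choose distinct roots $\phi,\psi\in U$ with $\rho=\ord(\phi-\psi)$ maximal. For $r'$ slightly smaller than $\rho$, the hull of $U(\phi,r')$ is $B(\phi,\rho)$. At least two directions of this hull contain exactly one root, and so have odd $s$. Lemma \ref{lem:s} then gives $s_\phi(r')\geq2$.

\smallskip
\emph{Step 2. Let $r=p/q$ in lowest terms and $U=U(\phi_0+c_0x^r,r)$, where $\phi_0\in\C[x]$, and $c_0\neq0$ if $q>1$. Suppose that $U$ contains a root, that $s(U)=2$ and that $\lambda(U)\in\{0,r\}$. Then $U$ contains exactly two roots $\phi,\psi$, their branches have excess $1$, and either}
\begin{enumerate}
\item[(I)] \emph{they belong to one branch of multiplicity $2q$, and $\ord(\phi-\psi)=r+\frac1{2q}$; or}
\item[(II)] \emph{they belong to two branches of multiplicity $q$, and $\ord(\phi-\psi)=r+\frac1q$.}
\end{enumerate}

A branch with a root in $U$ has multiplicity $e$ divisible by $q$, and exactly $e/q$ of its roots lie in $U$. Since $s(U)$ is even, $n(U)\geq2$. Let $B$ be the hull of $U$ and $\rho$ its radius. For every root $\phi\in U$, the function $s_\phi$ is even and positive on $[r,\rho)$. So \eqref{equ:excess} gives, for the branch $\gamma$ of $\phi$,
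\begin{equation}\label{equ:budget}
1\geq\varepsilon(\gamma)\geq e(\rho-r)+e\int_\rho^\infty(s_\phi-1).
\end{equation}
In particular $\varepsilon(\gamma)=1$.

The number $s(B)$ is even and $1\leq s(B)\leq s(U)$, so $s(B)=s(U)=2$. Then $\lambda(B)=\lambda(U)\neq\rho$, and $B$ is not dicritical. By \eqref{equ:snd}, exactly two directions $V_1,V_2$ of $B$ contain roots.

Consider one of them whose roots have a non-zero coefficient of $x^\rho$. For each such root $e(\rho-r)$ is a positive integer. By \eqref{equ:budget} it equals $1$ and the integral vanishes. By Step 1, this direction contains only one root.

This applies to at least one of the two directions, say $V_1$. Let $\phi$ be its root and $e$ the multiplicity of its branch, so that $\rho=r+1/e$. If $e>q$, then $V_2$ contains a conjugate of $\phi$, so the previous paragraph applies to $V_2$ too. Hence $e=2q$ and we are in case (I). If $e=q$, then $\rho-r=1/q$. By \eqref{equ:budget}, every root in $V_2$ belongs to a branch of multiplicity $q$ and has vanishing integral. Step 1 gives $n(V_2)=1$, and we are in case (II).

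\smallskip
\emph{Step 3. Conclusion.}
As $\Gamma$ is not ordinary, some direction of $B_1$ contains two roots. By Step 1 and \eqref{equ:excess}, $2\nu-n<1$. So $2\nu=n$ and Lemma \ref{lem:root} applies. In its case (c), Step 2 with $r=1$ gives $n=2$, which is excluded.

In case (a), put $B=B_1$ and $p=q=1$, and let $\eta,\eta'$ be the branches given by the two simple directions. They are smooth and transverse.

In case (b), the simple direction gives a smooth branch $\eta'$. The other direction $V$ has $n(V)\geq2$ and $s(V)=1$. Let $B$ be its hull, of radius $p/q>1$ in lowest terms. By Lemma \ref{lem:s}, $B$ is dicritical, one of its directions is simple, and each of the others contains an even number of roots. Conjugation permutes the roots in $V$ and preserves the orders of their differences. It therefore fixes the root in the simple direction, which thus defines a smooth branch $\eta$, transverse to $\eta'$. In particular $B$ has a center $\phi_0\in\C[x]$, and if $q>1$ the simple direction is $U(\phi_0,p/q)$.

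In both cases, all the remaining roots lie in directions of $B$ with $s=2$ and $\lambda=p/q$, and Step 2 applies to these directions. There is at least one of them, as $n\geq 3$. Each gives a curve $\Gamma_i$, formed by the branches with a root in it, and conjugate directions give the same curve. Roots in different directions of $B$ differ at order $p/q$, and the root of $\eta'$ differs from all the others at order $1$. The stated invariants now follow from Step 2 and \eqref{equ:delta}. For instance, in type (I),
\[ 2\delta(\gamma)=2q\Big((2q-1)\frac pq+\frac1{2q}\Big)-2q+1=4pq-2p-2q+2 . \qedhere\]
\end{proof}

\section{Global Poincar\'e problem}\label{sec:global}

Let $\F$ be a foliation of $\CP$ of degree $d$, and let $\Gamma$ be a weakly isolated invariant curve of degree $m$. Choose a generic line at infinity. In the affine chart, let $a\,dx+b\,dy$ be a polynomial form defining $\F$, with $a,b$ coprime, and let $f=0$ be a reduced equation of $\Gamma$.

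Let $C$ be an irreducible component of $\Gamma$, of degree $k$ and geometric genus $g$. The vector fields $b\,\partial_x-a\,\partial_y$ and $f_y\partial_x-f_x\partial_y$ lift to the normalization of $C$. At each of the $k$ points at infinity, the lifts have orders $1-d$ and $3-m$ respectively (see \cite[Section 5]{FR}). The Poincar\'e--Hopf theorem gives
\[ \sum_\gamma Z(\F,\gamma)=k(d-1)+2-2g,\qquad \sum_\gamma Z(\HH,\gamma)=k(m-3)+2-2g . \]
Here $\gamma$ runs over all the local branches of $C$, and $Z(\HH,\gamma)$ is computed from a reduced local equation of $\Gamma$.

Call $\gamma$ \emph{special} if it is centered at a singular point of $\Gamma$. For the other branches $Z(\HH,\gamma)=0$. Two linear combinations of the formulas above give
\begin{align}
k(d+2-m)&=\sum_\gamma\big(Z(\F,\gamma)-Z(\HH,\gamma)\big),\label{equ:global1}\\
k(2d+1-m)&\geq 2g-2+\sum_{\gamma\text{ special}}\big(1+\varepsilon(\gamma)\big).\label{equ:global2}
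\end{align}

\begin{proof}[Proof of the inequality in Theorem \ref{teo:main}]
Suppose that $m\geq d+3$ and $m\geq2d+1$. By \eqref{equ:global1}, every component of $\Gamma$ has a special branch with $Z(\F,\gamma)<Z(\HH,\gamma)$. By Theorem \ref{teo:local}, every term of the sum in \eqref{equ:global2} is at least $1$. As the left hand side of \eqref{equ:global2} is at most $0$, we deduce:
\begin{itemize}
\item every component of $\Gamma$ is rational and has at most two special branches;
\item every special branch has excess $0$ or $1$;
\item a branch of excess $1$ is the only special branch of its component.
\end{itemize}

Let $P$ be a point at which some branch satisfies $Z(\F,\gamma)<Z(\HH,\gamma)$. By Lemma \ref{lem:small}, the germ of $\Gamma$ at $P$ is not ordinary and has multiplicity at least $3$. So Proposition \ref{pro:extremal} applies to it, and we use its notation.

Let $\gamma$ be a branch of $\Gamma_1$, and let $C$ be the component containing it, of degree $k$. Since $\gamma$ is the only special branch of $C$, the germ of $C$ at $P$ is $\gamma$. Away from $P$, the curve $C$ is smooth and meets no other component. Thus
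\begin{equation}\label{equ:genus}
k^2-3k+2=2\delta(\gamma).
\end{equation}
In type (I) we have $\delta(\gamma)>0$, so $k\geq3$. In type (II) the branches $\gamma_1,\gamma_2$ lie on different components, whose degrees satisfy
\begin{equation}\label{equ:pair}
k_1k_2=pq+1
\end{equation}
by B\'ezout's theorem.

Let $A$ and $A'$ be the components containing $\eta$ and $\eta'$. They contain no further branch at $P$, because all the further branches have excess $1$.

\emph{Case $A\neq A'$.} B\'ezout's theorem gives $k\deg(A)=(\gamma\cdot\eta)$ and $k\deg(A')=(\gamma\cdot\eta')$. In type (I), $k$ divides $\gcd(2p,2q)=2$, against $k\geq3$. In type (II), $k_1$ and $k_2$ divide $\gcd(p,q)=1$, against \eqref{equ:pair}.

\emph{Case $A=A'$.} The only special branches of $A$ are $\eta$ and $\eta'$. So $A$ is a rational curve whose only singularity is a node, and hence it is a cubic. B\'ezout's theorem gives $3k=(\gamma\cdot\eta)+(\gamma\cdot\eta')$.

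In type (I), $3k=2(p+q)$, and \eqref{equ:genus} becomes $k^2=4pq$. Then $4(p-q)^2=5k^2$, which is impossible since $\sqrt5$ is irrational. In type (II), $3k_1=3k_2=p+q$, and \eqref{equ:genus} becomes $k_1^2=pq-1$. This contradicts \eqref{equ:pair}.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem \ref{teo:irr}]
We have just proved that $m\leq2d$ for $d\geq2$ and that $m\leq 3$ for $d=1$. It remains to exclude an irreducible $\Gamma$ with $(d,m)=(1,3)$ or $(2,4)$.

Such a curve has only double and triple points, and triple points occur only if $m=4$. A triple point with a single tangent line has only one branch, since otherwise that line would meet $\Gamma$ with multiplicity at least $5$. So Lemma \ref{lem:small} applies at every singular point. As $m=d+2$, Equation \eqref{equ:global1} shows that $Z(\F,\gamma)=Z(\HH,\gamma)$ for every branch.

We conclude in the manner of \cite{CL}. The two lifted vector fields have the same divisor, so their quotient is a constant $\mu\neq0$. The polynomials $a-\mu f_x$ and $b-\mu f_y$ vanish on $\Gamma$ and have degree at most $d+1<m$, so they are zero. Then $\F$ is given by $df=0$ and leaves the line at infinity invariant. This is impossible, since that line is generic.
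\end{proof}

\section{Sharpness of the bounds}\label{sec:examples}

The examples of this section complete the proofs of Theorems \ref{teo:main} and \ref{teo:irr}. The line at infinity $L_\infty$ is no longer generic, and $P$ denotes the point $[0:1:0]$, with local coordinates $(x/y,1/y)$.

Recall how the degree of a foliation is read from a polynomial vector field of degree $N$ with coprime coefficients. If its top homogeneous part is a multiple of the radial field, the foliation has degree $N-1$. Otherwise it has degree $N$, and $L_\infty$ is invariant.

\subsection{Reducible curves}
For $d\leq2$ the bound in Theorem \ref{teo:main} is $d+2$. It is attained by $d+2$ lines in general position, with a logarithmic foliation having non-zero residues along all of them, because nodes are always weakly isolated. The next example covers all $d\geq3$.

\begin{example}\label{ex:reducible}
Let $k=d-1\geq2$, $\alpha_1=\sqrt2$ and $\alpha_2=1-\sqrt2$. Let $u_1(\xi)$ and $u_2(\xi)$ be the Taylor polynomials of degree $k$ of $\exp(\alpha_2\xi)$ and $\exp(-\alpha_1\xi)$. Then
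\begin{equation}\label{equ:taylor}
u_1^{\alpha_1}u_2^{\alpha_2}=1+O(\xi^{k+1}),\qquad u_1'(0)\neq u_2'(0).
\end{equation}
The polynomials $p_i(x)=x^ku_i(1/x)$ are monic of degree $k$. Their difference $\Delta=p_1-p_2$ has degree $k-1$, and $\Delta(0)\neq0$ because $|\alpha_1|\neq|\alpha_2|$. Let $C_i$ be the closure of $\{y+p_i(x)=0\}$, and put
\[ \Gamma=C_1\cup C_2\cup\{x=0\}\cup L_\infty,\qquad
\Omega=\alpha_1\frac{d(y+p_1)}{y+p_1}+\alpha_2\frac{d(y+p_2)}{y+p_2}-k\frac{dx}{x}. \]
The curve $\Gamma$ has degree $2k+2=2d$. Let $\F$ be the foliation $\Omega=0$.

\emph{The degree of $\F$.} We have $x(y+p_1)(y+p_2)\Omega=a\,dx+b\,dy$, where
\begin{align*}
a&=\alpha_1xp_1'(y+p_2)+\alpha_2xp_2'(y+p_1)-k(y+p_1)(y+p_2),\\
b&=x(y+\alpha_1p_2+\alpha_2p_1).
\end{align*}
The polynomial $a$ is not divisible by $x$. On the curve $y=-\alpha_1p_2-\alpha_2p_1$ it equals $-\alpha_1\alpha_2\Delta(x\Delta'-k\Delta)\not\equiv0$. So $a$ and $b$ are coprime. By \eqref{equ:taylor},
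\[ a(x,0)=p_1p_2\cdot x\frac{d}{dx}\log\frac{p_1^{\alpha_1}p_2^{\alpha_2}}{x^k}=O(x^{k-1})\qquad(x\to\infty). \]
Hence the top homogeneous part of $a\,dx+b\,dy$ is $x^k(x\,dy-ky\,dx)$. As $k\neq1$, the foliation has degree $k+1=d$ and $L_\infty$ is invariant. So $\Gamma$ is invariant.

\emph{Affine points of $\Gamma$.} Take an exceptional component over such a point, and let $n_0,n_1,n_2$ be the orders of $x$, $y+p_1$, $y+p_2$ along it. They are not all zero, and they are not all positive because $\Delta(0)\neq0$. The residue of $\Omega$ along the component is $n_1\alpha_1+n_2\alpha_2-kn_0$. It could vanish only if $n_1=n_2=kn_0$, so it is non-zero and the component is invariant. Thus $\F$ is non-dicritical at these points.

\emph{Points at infinity.} The only singular point of $\Gamma$ on $L_\infty$ is $P$. The branches there are the two lines, which are smooth and transverse, and $C_1$, $C_2$. After $k$ blow-ups along $C_1$, the functions $\xi=1/x$ and $\zeta=y/x^k$ are coordinates around the point $Q=(0,-1)$ of the last divisor $\xi=0$. In them
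\[ C_i=\{\zeta+u_i(\xi)=0\},\qquad \Omega=\sum_{i=1,2}\alpha_i\frac{d(\zeta+u_i)}{\zeta+u_i}. \]
Both curves pass through $Q$, so $Q$ is a center of the desingularization of $\Gamma$. The residues along components over $Q$ are $n_1\alpha_1+n_2\alpha_2\neq0$. By Remark \ref{rem:nonnull}, $C_1$ and $C_2$ are not null. Therefore $\Gamma$ is weakly isolated.
\end{example}

\begin{rem}\label{rem:isolated}
If $d\geq4$, every branch of this curve at a singular point of $\F$ is isolated. At affine points this has been shown. The branches $C_1,C_2$ at $P$ are isolated because their common infinitely near points are singular for the foliation and $Q$ is non-dicritical. The line $x=0$ is isolated at $P$ because, in the chart $(x,z=1/y)$ of the first blow-up, $\Omega+k\,dx/x+dz/z$ is holomorphic at the origin.

For $L_\infty$, use the first integral $I=(\zeta+u_1)^{\alpha_1}(\zeta+u_2)^{\alpha_2}$, which is holomorphic near $\xi=\zeta=0$. The functions $\xi,\zeta$ are holomorphic and vanish on $L_\infty\setminus\{P\}$, so $\F$ is non-dicritical there. After one blow-up at $P$, the line $L_\infty$ still meets $C_1$ on the divisor. After two, it is $v=0$ in coordinates $(t,v)$ with $\xi=tv$ and $\zeta=t^{k-2}v^{k-1}$. As $k\geq3$, $I$ is holomorphic at the origin of this chart and constant on the divisor $t=0$. So $L_\infty$ is isolated at $P$.

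The example also shows that Theorem \ref{teo:local} is sharp. Let $\gamma$ be the germ of $x=0$ at $P$. It meets the other branches with total multiplicity $2k-1$, so $Z_P(\HH,\gamma)=2k-1$. The vanishing orders of $\F$ along this line add up to $k+2$, and the affine points contribute $\deg a(0,y)=2$. So $Z_P(\F,\gamma)=k$.
\end{rem}

\subsection{Irreducible curves}
The conic $y=x^2$ is invariant by $x\partial_x+2y\partial_y$, so $m_{\rm irr}(1)=2$. The next example shows that $m_{\rm irr}(d)\geq2d-1$ for all $d\geq2$. In particular $m_{\rm irr}(2)=3$.

\begin{example}\label{ex:chebyshev}
Let $T(x)$ be the Chebyshev polynomial of degree $k=d-1\geq1$. It satisfies $k^2(1-T^2)=(1-x^2)T'^2$, and the zeros of $T$ and of $T'$ are simple and lie in $(-1,1)$. Put $\ell=x-2$ and
\[ X=\ell T\,\partial_x+y\big(T+2T'(y+\ell)\big)\partial_y,\qquad f=y-T^2(y+\ell). \]
The coefficients of $X$ are coprime, and its top homogeneous part has degree $k+1$ and is not a multiple of the radial field. So $X$ defines a foliation of degree $d$. A direct computation shows that $R=T^2(y+\ell)/y$ is a first integral. Hence the closure $\Gamma$ of $\{f=0\}$ is invariant, and it has degree $2k+1=2d-1$.

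Since $1-T^2$ and $\ell T^2$ are coprime, the affine part of $\Gamma$ is the graph of $\ell T^2/(1-T^2)$. It is thus smooth and irreducible. The top homogeneous part of $f$ is a multiple of $x^{2k}(x+y)$, so the only singular point of $\Gamma$ is $P$, which has multiplicity $2k$.

In the chart $(x,z=1/y)$ of the blow-up of $P$ we have $R=T^2(1+\ell z)$, and the strict transform of $\Gamma$ is $R=1$. It meets the divisor $z=0$ at the zeros of $1-T^2$, which account for the whole multiplicity $2k$. At these points $\partial R/\partial z=\ell\neq0$, so the foliation is regular and the curve is smooth.

The points $x=\pm1$ give two smooth transverse branches of $\Gamma$. At the zeros of $T'$ the strict transform is tangent to the divisor, so these points are centers of the desingularization. By Remark \ref{rem:nonnull}, the corresponding branches are not null. Therefore $\Gamma$ is weakly isolated.
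\end{example}

Our last example shows that $m_{\rm irr}(4)=8$. It comes from an invariant conic, by means of a classical quintic Cremona map that preserves the complement of another conic.

\begin{example}\label{ex:octic}
In the plane with coordinates $(u,v)$, consider $G=(u+3)v+u^2(u+1)$ and the vector field $Y$ given by
\begin{align*}
Y(u)&=u^3+10u^2+100u+39+5(u+3)v,\\
Y(v)&=-26u+(278-10u-2u^2)v+6v^2 .
\end{align*}
Its coefficients are coprime, and $Y(G)=(11v+3u^2+29u+291)\,G$. We make the birational change of variables
\[ v=y-x^2,\qquad u=x-\frac{26}{v}, \]
which is an isomorphism where $v\neq0$. The vector field $X=vY$ satisfies
\begin{align*}
X(x)&=-26(x^2+10x+378)+(x^3+10x^2+100x-247)v+5(x+3)v^2,\\
X(v)&=-676+26(3x+10)v+(278-10x-2x^2)v^2+6v^3 .
\end{align*}
So $X$ is polynomial in $(x,y)$, and its coefficients are coprime because $v$ does not divide $X(v)$. Modulo polynomials of degree at most $4$ in $(x,y)$,
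\[ X(x)\equiv4x^5,\qquad X(y)=X(v)+2xX(x)\equiv2vy(3y-2x^2)+20xvy\equiv4x^4y . \]
Hence $X$ defines a foliation of degree $4$. It leaves invariant the closure $\Gamma$ of the zero set of
\[ f=v^3G=(xv+3v-26)v^3+(xv-26)^2(xv+v-26). \]
Up to terms of degree at most $6$, this polynomial is $v^3(xy+3y-2x^2)$. So $\Gamma$ has degree $8$, and the top homogeneous part of $f$ is $x^7(2x-y)$.

Since $f$ does not vanish on $v=0$, the affine part of $\Gamma$ is isomorphic to $\{G=0,\ v\neq0\}$. It is smooth and irreducible, with parametrization
\[ v=-\frac{u^2(u+1)}{u+3},\qquad x=u+\frac{26}{v},\qquad y=v+x^2 . \]
The value $u=\infty$ gives the smooth point $[1:2:0]$. So the only singular point of $\Gamma$ is $P$, with three branches, given by $u=-3,-1,0$. The first is smooth and transverse to $L_\infty$, and the second is smooth and tangent to $L_\infty$. It remains to check that the third one, $\gamma$, is not null.

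Put $\xi=1/x$. Along $\gamma$, both $\xi$ and $v$ have order $2$ in $u$. After two, three, four and five blow-ups along $\gamma$, local coordinates centered on its strict transform are
\[ (\xi,v\xi^2),\qquad(\xi,v\xi),\qquad(\xi,v),\qquad(\xi,xv-26). \]
The branch is still singular at all these points, since $xv-26=uv$ has order $3$. A sixth blow-up gives coordinates $(\xi,\sigma)$, with $\sigma=(xv-26)/\xi$, centered at a point $Q$. We have $v=\xi(26+\xi\sigma)$ and $u=\sigma/(26+\xi\sigma)$. So $(u,v)$ are local coordinates at $Q$, and the divisor is $v=0$.

The strict transform of $\gamma$ is $G=0$, which is tangent to the divisor. Thus $Q$ is a center of the desingularization. The foliation is regular at $Q$, because $Y=39\,\partial_u$ there. By Remark \ref{rem:nonnull}, $\gamma$ is not null, and $\Gamma$ is weakly isolated.
\end{example}

\end{document}
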